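\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,eucal}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\St}{\mathop\mathrm{St}\nolimits}
\newcommand{\Aut}{\mathop\mathrm{Aut}\nolimits}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Paige subloops and embeddings of Moufang loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use groups with triality to study an arbitrary Moufang loop that contains a Paige loop. We show that a countable Moufang loop need not embed in a finitely generated one, and that a finite Moufang loop need not embed in a simple one. We also prove that a simple Moufang loop containing a Paige loop of characteristic $0$ or at least $7$ is itself a Paige loop.

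{\sc Keywords:} Moufang loops, Paige loops, groups with triality, embedding theorems

{\sc MSC2010:} 20N05, 20E32, 20G35
\end{abstract}
\maketitle

\section{Introduction}

An {\em embedding theorem} for a variety of loops asserts that every countable loop of the variety is a subloop of one of a prescribed kind, say a finitely generated or a simple one. Both statements hold for groups \cite{hnn}, and every countable loop embeds in a finitely generated loop \cite{eva}. To our knowledge, the two problems have remained open for Moufang loops. The usual free constructions are of little help there, since even describing the free Moufang loops is an open problem \cite{prob}.

The second problem is tied to the classification of simple Moufang loops. Paige \cite{pai} constructed a nonassociative simple Moufang loop $M(F)$ over every field $F$. Using the classification of finite simple groups, Liebeck \cite{lie} proved that there are no other finite examples, and Hall \cite{hal} extended this to locally finite loops. No classification is known in general. (The one claimed in \cite{san} omits the simple loop of real unit octonions modulo $\pm1$.)

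We solve both embedding problems in the negative. The loop $M(\QQ)$ lies in no finitely generated Moufang loop, and there is a finite Moufang loop that lies in no simple one (Theorem \ref{emb}). We also classify the simple Moufang loops that contain $M(F)$, where $F$ has characteristic $0$ or has a finite subfield of order other than $2,3,4,5,9$: they are Paige loops (Theorem \ref{simple}). These results follow from a structure theorem for the normal closure of a Paige subloop (Theorems \ref{closure} and \ref{main}). It assumes no finiteness or linearity of the ambient loop, and it does not use the classification of finite simple groups. The closest results we know are for alternative rings: Albert's theorem on simple rings with an idempotent \cite{alb} and Jacobson's factorization theorem for algebras containing a Cayley algebra \cite{jac}.

Like Grishkov and Zavarnitsine \cite{gz}, we compute in a group with triality, and we use their Lemmas 1--3. In their setting, products become linear on an invariant abelian subgroup, and they show that triality restricts such linear actions severely: the module $V\#V\#V$ admits triality only if $V$ has rank at most $2$. In our situation no module is given. We show that triality itself makes certain subgroups abelian and imposes a quadratic equation on the operators acting on them. Solving this equation yields the Chevalley commutator formula. We also use the description of triality by involutions \cite{hn} and a commutator identity from Sidki's theory of weak commutativity \cite{sid}. The ring is recovered from root subgroups in the manner of \cite{shi}.

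\section{Preliminaries}

In a group, we write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, so that $[xy,z]=[x,z]^y[y,z]$.

Let $S=\la\rho,\sigma\mid\rho^3=\sigma^2=(\rho\sigma)^2=1\ra$ act on a group $G$, and put $\M(G)=\{g^{-1}g^\sigma\mid g\in G\}$. We call $G$ a {\em group with triality} if $mm^\rho m^{\rho^2}=1$ for all $m\in\M(G)$. The three factors then commute pairwise \cite[Lemma 1]{gz}, and $\M(G)$ is a Moufang loop under $m.n=m^{-\rho}nm^{-\rho^2}$. Every Moufang loop has the form $\M(G)$ with $G=[G,S]$, see \cite{dor,gz_tri}. Since $m=g^{-1}g^\sigma$ for $g=m^{\rho^2}$, we have $\M(V)=\M(G)\cap V$ for every $S$-invariant subgroup $V$. If $V$ is also normal, then $\M(V)$ is the kernel of the epimorphism $\M(G)\to\M(G/V)$.

Let $\ve_1,\dots,\ve_4$ be an orthonormal basis of $\mathbb{R}^4$ and let $\Phi=\{\pm\ve_i\pm\ve_j\mid i\ne j\}$ be the root system of type $D_4$. Its weight lattice $P$ is spanned by the set
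$$
\Omega=\{\pm\ve_i\}\cup\{\tfrac12(\pm\ve_1\pm\ve_2\pm\ve_3\pm\ve_4)\},
$$
and $2P\subseteq\ZZ\Phi$. The group $\Aut\Phi$ is the Weyl group of the system $\Phi\cup\Omega$ of type $F_4$. It is transitive on $\Omega$ and on the ordered pairs of roots of $\Phi$ with a given inner product.

For a commutative unital ring $R$, the {\em Steinberg group} $\St(R)$ has generators $x_\alpha(r)$, where $\alpha\in\Phi$ and $r\in R$. They are additive in $r$ and, for $\beta\ne\pm\alpha$, satisfy
\begin{equation}\label{chev}
[x_\alpha(r),x_\beta(r')]=
\begin{cases}
x_{\alpha+\beta}(c_{\alpha\beta}\,rr'),&\alpha+\beta\in\Phi,\\
1,&\alpha+\beta\notin\Phi,
\end{cases}
\end{equation}
where $c_{\alpha\beta}=-c_{\beta\alpha}=\pm1$ are the usual constants. The group $S$ acts on $\St(R)$ by graph automorphisms. We choose the notation so that $\sigma$ interchanges the simple roots $\alpha_1=\ve_3+\ve_4$ and $\alpha_2=\ve_3-\ve_4$.

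For a field $K$, let $D_4(K)\cong\mathrm{P}\Omega_8^+(K)$ be the simple Chevalley group. It is a group with triality, and $\M(D_4(K))$ is isomorphic to the {\em Paige loop} $M(K)$ of Zorn matrices of norm $1$ modulo $\pm1$, see \cite{dor,nv,mem}. We write $M(q)$ for $M(\FF_q)$.

\begin{lem}\label{sub}
Let $G$ be a group with triality, let $L_0$ be a subloop of $\M(G)$, and let $G_0=\la L_0,L_0^\rho\ra$. Then
\begin{enumerate}
\item[$(i)$] $G_0$ is $S$-invariant, $\M(G_0)=L_0$, and $G_0=[G_0,S]$;
\item[$(ii)$] if $X$ generates $L_0$ then $G_0=\la X,X^\rho\ra$;
\item[$(iii)$] if $L_0\cong M(F)$ then $G_0$ is a perfect central extension of $D_4(F)$, compatibly with the action of $S$.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ Invariance follows from $m^\sigma=m^{-1}$ and the triality identity. The group $G$ acts on $\M(G)$ by $n\mapsto g^{-1}ng^\sigma$, and $m^\rho$, $m^{\rho^2}$ act as the left and right translations by $m$ \cite[Lemmas 2, 3]{gz}. Hence the $G_0$-orbit of $1$, which is $\M(G_0)$, equals $L_0$. The last claim follows.

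$(ii)$ The subgroup $\la X,X^\rho\ra$ is $S$-invariant and its loop contains $X$.

$(iii)$ A group with triality satisfying $G_0=[G_0,S]$ is determined by its loop modulo its largest normal subgroup centralized by $S$, and that subgroup is central \cite{dor,gz_tri}. The loop of $G_0/[G_0,G_0]$ is an abelian quotient of $L_0$, hence trivial. So $G_0$ is perfect by $(i)$.
\end{proof}

\begin{lem}\label{known}
Let $K$ be a field and let $R$ be a commutative unital ring.
\begin{enumerate}
\item[$(i)$] If $|K|>4$ then $\St(K)$ is the universal central extension of $D_4(K)$.
\item[$(ii)$] The inner, diagonal and graph automorphisms of $D_4(K)$ generate a linear group $A(K)$, which is normal in $\Aut D_4(K)$.
\item[$(iii)$] For every normal subgroup $H$ of $\St(R)$, there is an ideal $I$ of $R$ such that $x_\alpha(I)\subseteq H$ for all $\alpha$, and $H$ has trivial image in $D_4(R/\mm)$ for every maximal ideal $\mm\supseteq I$.
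\end{enumerate}
\end{lem}
\begin{proof}
For $(i)$, see \cite[\S7]{ste}. Part $(ii)$ holds because every automorphism is a product of inner, diagonal, graph and field automorphisms \cite{ste,hum}.

$(iii)$ Consider the image of $H$ in the simply connected Chevalley group over $R$. It is normalized by the elementary subgroup. By \cite{vas,abe}, there is an ideal $I$ such that this image contains the root elements with parameters in $I$ and becomes central modulo $I$. The kernel of the map from $\St(R)$ to the Chevalley group is central \cite{ls}. So, for $r\in I$, the group $H$ contains $x_\alpha(r)z$ with $z$ central. Commuting with $x_\beta(1)$ and using (\ref{chev}) gives the claim.
\end{proof}

\section{Auxiliary results}

We call a field $F$ {\em admissible} if $F=\QQ$ or $F=\FF_q$ with $q\ne2,3,4,5,9$. From now on, $F$ is admissible. We put $\mu=2$ if $F=\QQ$, let $\mu$ generate $F^\times$ if $F$ is finite, and set $\lambda=\mu^2$. Note that $\lambda^2\ne1$.

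\begin{lem}\label{field}
Let $g$ be a biadditive map from $F\times F$ to an abelian group.
\begin{enumerate}
\item[$(i)$] If $g(\lambda a,\lambda b)=g(a,b)$ for all $a,b$ then $g=0$.
\item[$(ii)$] If $g(\lambda a,b)=g(a,\lambda b)$ for all $a,b$ then $g(a,b)=g(ab,1)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $F=\QQ$, use $\QQ\otimes_\ZZ\QQ=\QQ$. Let $q=p^f$. The ring $F\otimes_\ZZ F$ is a product of $f$ copies of $F$, in which $\lambda\otimes\lambda$ has the components $\mu^{2(1+p^i)}$, $0\le i<f$. For admissible $q$, the number $q-1$ divides none of these exponents. Hence $\lambda\otimes\lambda-1$ is invertible, which gives $(i)$. The order of $\lambda$ is at least $(q-1)/2>\sqrt q-1$. Hence $F=\FF_p[\lambda]$, which gives $(ii)$.
\end{proof}

Let $G=[G,S]$ be a group with triality and put $\Gamma=G\rtimes S$. The conjugates of $\sigma$ in $\Gamma$ will be called {\em reflections}. They generate $\Gamma$. The {\em type} of a reflection is its image in $S$, so there are three types. A {\em rotation} of a given type is a product of two reflections of that type. The inverse, the square, and the $G$-conjugates of a rotation are rotations of the same type.

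\begin{lem}\label{refl}
Let $s,\tilde s$ be reflections of the same type, let $t$ be a reflection of another type, and put $h=s\tilde s$. Then
\begin{enumerate}
\item[$(i)$] $(st)^3=1$;
\item[$(ii)$] $h$ commutes with $h^t$, and $h^{sts}=h(h^t)^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ After conjugation in $\Gamma$, we have $t\in S$ and $s=\sigma^g=m\sigma$ with $m=g^{-1}g^\sigma$. Then $st=m\rho^{\pm1}$, and its cube is the product of $m,m^\rho,m^{\rho^2}$.

$(ii)$ Put $r=st$. By $(i)$, the elements $r$, $hr=\tilde s^{s}t$ and $h^{-1}r=\tilde st$ have order $3$. Therefore $h^{r^{-1}}h^r=h^{-1}=h^rh^{r^{-1}}$, and $h,h^r,h^{r^{-1}}$ commute. Since $h^s=h^{-1}$, we have $h^r=(h^t)^{-1}$ and $h^{sts}=(h^{r^{-1}})^{-1}$. Both claims follow.
\end{proof}

\section{A commutator formula}

A {\em one-parameter subgroup} is a homomorphism $u$ from the additive group of $F$ to $G$. We say that $u$ has {\em degree $e$ at} $g\in G$ if $u(a)^g=u(\lambda^ea)$ for all $a\in F$.

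Throughout this section, $h$ is a rotation and $t$ is a reflection of a different type. We write $g'=g^t$ for $g\in G$. By Lemma \ref{refl}, $h$ commutes with $h'$.

\begin{lem}\label{split}
Let $u$ have degree $1$ at $h$. Define
$$
u_1(a)=[u(a/(\lambda-1)),h'],\qquad u_2(a)=u(a)u_1(a)^{-1}.
$$
Then $u_1$ and $u_2$ are one-parameter subgroups, and
\begin{enumerate}
\item[$(i)$] $u(F)$ centralizes $u_1(F)$;
\item[$(ii)$] $u_1$ has degree $1$ at both $h$ and $h'$, and $t$ centralizes $u_1(F)$;
\item[$(iii)$] $u_2$ has degree $1$ at $h$ and degree $0$ at $h'$;
\item[$(iv)$] if $u$ has degree $e$ at an element commuting with $h'$, then so do $u_1$ and $u_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that each of $f$, $g$, $gf^{-1}$ commutes with its conjugate by $t$. Multiplying $gf^{-1}g'f'^{-1}=g'f'^{-1}gf^{-1}$ by $(gg')^{-1}$ on the left and by $ff'$ on the right, we obtain Sidki's identity
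\begin{equation}\label{sidki}
[g',f]=[g,f'].
\end{equation}
For $j=1,2$, we have $(h^j)^{u(b)}=h^ju((1-\lambda^j)b)$. Hence every $h^ju(a)$ is a rotation of the same type as $h$. By Lemma \ref{refl}, identity (\ref{sidki}) applies to $f=h$ and $g=h^2u(a)$, and it gives $[u(a)',h]=[u(a),h']$.

Thus $y(a)=[u(a),h']$ is centralized by $t$. Clearly $y(a)^h=y(\lambda a)$, and conjugating by $t$ gives $y(a)^{h'}=y(\lambda a)$. Moreover,
\begin{equation}\label{coc}
y(a+b)=y(a)^{u(b)}y(b),
\end{equation}
so $u(F)$ normalizes $Y=\la y(F)\ra$. Conjugate (\ref{coc}) by $h$ and by $h'$ and compare the results. We see that $u(\lambda b)$ and $u(b)^{h'}=u(b)y(b)$ act on $Y$ in the same way. So $y(b)$ acts on $Y$ as $u((\lambda-1)b)$.

It follows that $Y$ is nilpotent of class at most $2$ and that $y$ is additive modulo $Z(Y)$. Hence $\kappa(a,b)=[y(a),y(b)]$ is biadditive, and (\ref{coc}) becomes
$$
y(a+b)=y(a)y(b)\,\kappa(a,b/(\lambda-1)).
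$$
The left-hand side is symmetric in $a$ and $b$. In additive notation, this means that
$$
\kappa(a,b)+\kappa(a,b/(\lambda-1))+\kappa(a/(\lambda-1),b)=0.
$$
Replacing $a,b$ by $(\lambda-1)a,(\lambda-1)b$, we get $\kappa(\lambda a,\lambda b)=\kappa(a,b)$. So $\kappa$ is trivial by Lemma \ref{field}$(i)$.

Therefore $Y$ is abelian, $u(F)$ centralizes $Y$, and $y$ is additive. This proves $(i)$ and $(ii)$. We also have
$$
u_2(a)^{h'}=u(a)\,y(a)\,y(-\lambda a/(\lambda-1))=u_2(a),
$$
which gives $(iii)$. Part $(iv)$ is immediate from the definitions.
\end{proof}

\begin{lem}\label{comm}
Let $u$ have degree $1$ at $h$ and degree $e\in\{0,1\}$ at $h'$. Let $v$ have degree $0$ at $h$ and degree $1$ at $h'$.
\begin{enumerate}
\item[$(i)$] If $e=1$ then $[u(a),v(b)]=1$ for all $a,b\in F$.
\item[$(ii)$] If $e=0$ then $[u(a),v(b)]=w(ab)$ for a one-parameter subgroup $w$.
\end{enumerate}
\end{lem}
\begin{proof}
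Put $h_b=h'v(b)$. Since $v(F)$ centralizes $h$, the element $h_b$ is the conjugate of $h$ by the reflection $t^{v(b/(1-\lambda))}$, which has the same type as $t$. So Lemma \ref{split} applies with $h_b$ in place of $h'$. In particular, $u(F)$ commutes with $u(F)^{h_b}=u(F)^{v(b)}$ for every $b$.

Hence the elements $f(a,b)=u(a)^{v(b)}$ generate an abelian group, which we write additively. The map $f$ is additive in $a$, and conjugation acts on this group by
$$
f(a,b)h=f(\lambda a,b),\qquad f(a,b)h'=f(\lambda^ea,\lambda b),\qquad f(a,b)v(c)=f(a,b+c).
$$
By Lemma \ref{split}$(ii)$, $h$ and $h_b$ act in the same way on $[u(a),h_b]$. This is the quadratic equation
$$
u(a)(h_b-1)(h_b-h)=0.
$$
Expanding it and applying $v(c)$, we obtain, for all $a,b,c\in F$,
\begin{equation}\label{fe}
f(\lambda^{2e}a,\,c+(\lambda+1)b)-f((\lambda+1)\lambda^ea,\,c+b)+f(\lambda a,\,c)=0.
\end{equation}

Take the difference of (\ref{fe}) along the shift $(c,b)\mapsto(c+d,b-d)$, which removes the second term. Then take the difference along $(c,b)\mapsto(c+d',b-d'/(\lambda+1))$, which removes the first. What remains says that all second differences of $f(\lambda a,\cdot)$ vanish. Thus
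$$
g(a,b)=f(a,b)-f(a,0)=[u(a),v(b)]
$$
is biadditive.

Since $\lambda^{2e}-(\lambda+1)\lambda^e+\lambda=0$, equation (\ref{fe}) with $c=0$ now reads
$$
g(\lambda^{2e}a,(\lambda+1)b)=g((\lambda+1)\lambda^ea,b).
$$
For $e=1$, this is $g(\lambda^2a,\lambda b)=g(\lambda a,b)$. For $e=0$, it is $g(a,\lambda b)=g(\lambda a,b)$. Lemma \ref{field} completes the proof.
\end{proof}

\section{Root subgroups}

Suppose now that $L=\M(G)$ has a subloop $L_0\cong M(F)$, and let $G_0=\la L_0,L_0^\rho\ra$. By Lemmas \ref{sub}$(iii)$ and \ref{known}$(i)$, there is a unique epimorphism $\St(F)\to G_0$ over $D_4(F)$. By uniqueness, it commutes with $S$. We keep the notation $x_\alpha(a)$ for the images of the generators.

Put $n_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$ and $W=\la n_\alpha\mid\alpha\in\Phi\ra\rtimes S$. We use the standard relations of \cite[\S6]{ste}. The group $W$ maps onto $\Aut\Phi$, and the kernel is the normal closure of the elements $n_\alpha^2$. For $n\in W$, we have $x_\alpha(a)^n=x_{\alpha n}(\pm a)$, with a sign independent of $a$.

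\begin{lem}\label{torus}
There are a homomorphism $\omega\mapsto\eta_\omega$ from $P$ to $G_0$ and reflections $s_\omega\in W$, $\omega\in\Omega$, with the following properties.
\begin{enumerate}
\item[$(i)$] $x_\alpha$ has degree $(\alpha,\omega)$ at $\eta_\omega$, and $\eta_\omega^{\,n}=\eta_{\omega n}$ for $n\in W$.
\item[$(ii)$] For $\omega\in\Omega$, the element $s_\omega$ acts on $P$ as the orthogonal reflection along $\omega$, and $\eta_\omega=s_\omega\tilde s$ for a reflection $\tilde s$ of the same type.
\item[$(iii)$] If $\omega,\omega'\in\Omega$ and $(\omega,\omega')=\frac12$, then $s_\omega$ and $s_{\omega'}$ have different types. Also, $\eta_{\omega'}=\eta_\omega^{\,t}$ for a reflection $t$ whose type differs from that of $s_\omega$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha_1,\dots,\alpha_4$ be the simple roots and let $h_i=h_{\alpha_i}(\mu)$ be the usual torus elements. The Steinberg symbol $\{\mu,\mu\}=\{\mu,-1\}$ is trivial, because all symbols over a finite field are trivial and $\{2,1-2\}=1$. Hence the $h_i$ commute, and conjugation by $n_{\alpha_j}$ sends $h_i$ to $h_ih_j^{-(\alpha_i,\alpha_j)}$. The group $S$ permutes the $h_i$. For $2\omega=\sum c_i\alpha_i$, put $\eta_\omega=\prod h_i^{-c_i}$. Then $(i)$ holds.

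We have $\eta_{\ve_4}=h_1^{-1}h_2=\sigma^{h_1}\sigma=\sigma\cdot\sigma^{h_1\sigma}$. So $(ii)$ holds with $s_\omega=\sigma^n$, where $n\in W$ and $\ve_4n=\omega$.

In $(iii)$, the product $s_\omega s_{\omega'}$ sends $\omega$ to $\omega'-\omega$, so it acts nontrivially on $P/\ZZ\Phi$. It therefore does not lie in $W\cap G$, and the types differ. Finally, $\omega-\omega'\in\Omega$ and $(\omega,\omega-\omega')=\frac12$, so we may take $t=s_{\omega-\omega'}$.
\end{proof}

For $\alpha\in\Phi$, let $\U_\alpha$ be the set of {\em all} one-parameter subgroups of $G$ that have degree $(\alpha,\omega)$ at $\eta_\omega$ for every $\omega\in P$. Let $X_\alpha$ be the set of their values. We have $X_\alpha=\{u(1)\mid u\in\U_\alpha\}$, since $\U_\alpha$ is closed under rescaling the parameter. Clearly $x_\alpha\in\U_\alpha$, and $X_\alpha^{\,n}=X_{\alpha n}$ for $n\in W$.

\begin{lem}\label{roots}
Let $u\in\U_\alpha$.
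\begin{enumerate}
\item[$(i)$] Let $v\in\U_\beta$ with $\beta\ne\pm\alpha$. If $\alpha+\beta\notin\Phi$ then $[u(a),v(b)]=1$. Otherwise, $[u(a),v(b)]=w(ab)$ with $w\in\U_{\alpha+\beta}$.
\item[$(ii)$] Let $\gamma\in\Phi$, $(\alpha,\gamma)=1$, and $w(a)=[u(a),x_{-\gamma}(-1)]$. Then $u(a)^{n_\gamma}=w(a)$ and $[w(a),x_\gamma(1)]=u(a)^{-1}$.
\item[$(iii)$] $X_\alpha$ is an abelian subgroup of $G$.
\item[$(iv)$] If $\omega\in\Omega$ and $(\alpha,\omega)=0$, then $s_\omega$ centralizes $X_\alpha$.
\item[$(v)$] An element of $W$ that fixes $\alpha$ either centralizes or inverts $X_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ Conjugating by $W$, we may assume that $\alpha=\ve_1+\ve_2$ and that $\beta$ is one of $\ve_2+\ve_3$, $\ve_3+\ve_4$, $\ve_3-\ve_2$. Apply Lemma \ref{comm} to $h=\eta_{\ve_1}$ and $h'=\eta_{\omega'}$, as Lemma \ref{torus}$(iii)$ permits. In the first two cases, take $\omega'=\frac12(\ve_1+\ve_2+\ve_3+\ve_4)$, so that $e=1$. In the third, take $\omega'=\frac12(\ve_1-\ve_2+\ve_3+\ve_4)$, so that $e=0$. The degrees of $w$ are the sums of those of $u$ and $v$.

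$(ii)$ By $(i)$, we have $w\in\U_{\alpha-\gamma}$, and $\tilde u(a)=[w(a),x_\gamma(1)]$ defines an element of $\U_\alpha$. Also, $X_\alpha$ commutes with $X_\gamma$ and $X_{\alpha-\gamma}$. Hence $u(a)^{n_\gamma}=u(a)\tilde u(a)w(a)$, and so
$$
u(a)\tilde u(a)=u(a)^{n_\gamma}w(a)^{-1}\in X_{\alpha-\gamma}X_{\alpha-\gamma}.
$$
Choose $\omega\in P$ with $(\alpha,\omega)=1$ and $(\alpha-\gamma,\omega)=0$. Then $\eta_\omega$ centralizes this element, so $u(\lambda a)\tilde u(\lambda a)=u(a)\tilde u(a)$. Thus $u((\lambda-1)a)=\tilde u((\lambda-1)a)^{-1}$ for all $a$, and both claims follow.

$(iii)$ By $(ii)$, each element of $X_\alpha$ is a commutator of two elements that centralize $X_\alpha$. So the elements of $X_\alpha$ commute, and $\U_\alpha$ is closed under pointwise multiplication and inversion.

$(iv)$ There is $\tilde\omega\in\Omega$ with $(\tilde\omega,\omega)=\frac12$ and $(\alpha,\tilde\omega)=1$. Indeed, up to $\Aut\Phi$ we have $\omega=\ve_4$ and $\alpha=\ve_1+\ve_2$, and then $\tilde\omega=\frac12\sum\ve_i$ will do. Apply Lemma \ref{split} to $h=\eta_{\tilde\omega}$ and $t=s_\omega$. Since $u$ has degree $1$ at $h'=\eta_{\tilde\omega-\omega}$, we get $u=u_1$, which $t$ centralizes.

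$(v)$ The stabilizer of $\alpha$ in $\Aut\Phi$ is generated by the orthogonal reflections that fix $\alpha$. Their lifts $n_\beta$ and $s_\omega$ centralize $X_\alpha$ by $(i)$ and $(iv)$. It remains to see that each $n_\gamma^2$ acts on every $X_\alpha$ by a sign.

If $(\alpha,\gamma)=0$, it acts trivially. If $(\alpha,\gamma)=1$ then, in the notation of $(ii)$, the three factors of $n_\gamma$ send $w(a)$ successively to $w(a)u(a)^{-1}$, $u(a)^{-1}$, $u(a)^{-1}$. So $n_\gamma^2$ inverts both $X_\alpha$ and $X_{\alpha-\gamma}$, which also covers the inner product $-1$. If $\alpha=\pm\gamma$ then, by $(ii)$, $X_\alpha$ consists of commutators of elements of two such inverted subgroups. Hence $n_\gamma^2$ centralizes it.
\end{proof}

\begin{lem}\label{ring}
There are a commutative associative unital ring $R\supseteq F$ and isomorphisms $x_\alpha\colon(R,+)\to X_\alpha$, extending the given maps on $F$, that satisfy $(\ref{chev})$. The resulting homomorphism $\St(R)\to G$ commutes with $S$.
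\end{lem}
\begin{proof}
Fix a root $\delta$. Let $R$ be the group $X_\delta$, written additively, and identify $F$ with $x_\delta(F)$. If $n\in W$ and $x_\delta(a)^n=x_\alpha(\pm a)$ for $a\in F$, define $x_\alpha(\pm r)=r^n$ for all $r\in R$, with the same sign. By Lemma \ref{roots}$(v)$, this does not depend on $n$. (In characteristic $2$, the group $R$ has exponent $2$ and signs play no role.) So the formula $x_\alpha(r)^n=x_{\alpha n}(\pm r)$ holds on $R$ with the same signs as on $F$. In particular, $S$ acts as it does on $\St(R)$.

Use (\ref{chev}) for one pair $\alpha,\beta$ with $\alpha+\beta\in\Phi$ to define a product on $R$. It is biadditive by Lemma \ref{roots}$(i)$, and it extends the product of $F$. Since $W$ is transitive on such pairs, (\ref{chev}) holds for each of them up to a sign independent of $r,r'$. Setting $r=r'=1$ shows that the sign is correct.

Comparing the pairs $(\alpha,\beta)$ and $(\beta,\alpha)$ gives commutativity. Lemma \ref{roots}$(ii)$ gives $r\cdot1=\pm r$ with a sign independent of $r$, so $1$ is a unit element. Finally, let $(\alpha,\beta)=(\beta,\gamma)=-1$ and $(\alpha,\gamma)=0$. For $x\in X_\alpha$, $y\in X_\beta$, $z\in X_\gamma$, we have
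$$
[x,y]^z=[x,y[y,z]]=[x,[y,z]]\,[x,y].
$$
Hence $[[x,y],z]=[x,[y,z]]$. This is associativity up to a constant sign, which is again fixed by substituting $1$.
\end{proof}

\section{The normal closure of a Paige subloop}

We keep the notation of the previous section and put $E=\la X_\alpha\mid\alpha\in\Phi\ra$. This group contains $G_0$ and is normalized by $W$. For $\omega\in\Omega$, let $A_\omega$ be the product of the six subgroups $X_\alpha$ with $(\alpha,\omega)=1$. By (\ref{chev}), $A_\omega$ is abelian and $E=\la A_\omega,A_{-\omega}\ra$.

\begin{lem}\label{eigen}
Let $\omega\in\Omega$. Every one-parameter subgroup $u$ of degree $1$ at $\eta_\omega$ takes its values in $A_\omega$. Consequently, $C_G(\eta_\omega)$ normalizes $E$.
\end{lem}
\begin{proof}
We may assume that $\omega=\frac12\sum\ve_j$. Apply Lemma \ref{split} with $h=\eta_\omega$ and $h'=\eta_{\ve_j}$ for $j=1,\dots,4$ in turn. This writes $u$ as a pointwise product of one-parameter subgroups $v$, each having degree $1$ at $\eta_\omega$ and some degree $e_j\in\{0,1\}$ at $\eta_{\ve_j}$.

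Since $\eta_\omega^2=\prod\eta_{\ve_j}$, we have $v(\lambda^2a)=v(\lambda^{\sum e_j}a)$. As $\lambda^2\ne1$, either $v$ is trivial or $\sum e_j=2$. In the latter case, $v\in\U_\alpha$ for the root $\alpha=\sum e_j\ve_j$, because $\omega$ and the $\ve_j$ span $P$.

Thus $A_{\pm\omega}$ is generated by the values of all one-parameter subgroups of degree $\pm1$ at $\eta_\omega$. So $C_G(\eta_\omega)$ normalizes both $A_\omega$ and $A_{-\omega}$.
\end{proof}

\begin{thm}\label{closure}
Let $G=[G,S]$ be a group with triality, let $F$ be an admissible field, and let $L_0\cong M(F)$ be a subloop of $\M(G)$. Then the normal closure of $\la L_0,L_0^\rho\ra$ in $G\rtimes S$ is the image of an $S$-equivariant homomorphism $\St(R)\to G$, where $R$ is a commutative $F$-algebra. This homomorphism is injective on each root subgroup.
\end{thm}
\begin{proof}
By (\ref{chev}), $E$ lies in the normal closure of $G_0$. In view of Lemma \ref{ring}, it suffices to show that $E^t=E$ for every reflection $t$.

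Choose $\omega\in\Omega$ such that $s=s_\omega$ and $t$ have different types, which is possible by Lemma \ref{torus}$(iii)$. Put $h=\eta_\omega$ and $h'=h^t$. Let $u$ have degree $1$ at $h$ or at $h^{-1}$, and write $u=u_1u_2$ as in Lemma \ref{split}. Then $u(a)^t=u_1(a)u_2(a)^t$. Here $u_1(a)\in E$ by Lemma \ref{eigen}, and $u_2(a)^t$ centralizes $h$ because $u_2(a)$ centralizes $h'$. Hence $E^t$ normalizes $E$, again by Lemma \ref{eigen}. Conjugating by $t$, we see that $E$ normalizes $E^t$. So
$$
H=E\cap E^t\qquad\text{and}\qquad H^s=E\cap E^{sts}
$$
are normal subgroups of $E$.

Now let $u$ have degree $1$ at $h$. Since $t$ centralizes $u_1(F)$, we have $u_1(F)\le H$. By Lemma \ref{refl}$(ii)$, $u_2$ has degree $1$ at both $h$ and $h^{sts}=hh'^{-1}$. Lemma \ref{split}, applied to $u_2$ and the reflection $sts$, shows that $sts$ centralizes $u_2(F)$. So $u_2(F)\le H^s$. Therefore
$$
A_\omega=(A_\omega\cap H)(A_\omega\cap H^s).
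$$

Use coordinates in which $\omega=\frac12\sum\ve_j$. The map $x\mapsto[[x,\eta_{\ve_1}],\eta_{\ve_2}]$ is an endomorphism of $A_\omega$ with image $X_{\ve_1+\ve_2}$, and it preserves both factors. Thus
$$
X_\alpha=(X_\alpha\cap H)(X_\alpha\cap H^s)
$$
for $\alpha=\ve_1+\ve_2$. Conjugating by $W\cap G\le E$, we get the same equality for every root $\alpha$.

Take $\alpha$ orthogonal to $\omega$. By Lemma \ref{roots}$(iv)$, $s$ centralizes $X_\alpha$, so the two factors coincide and $X_\alpha\le H$. Since $H$ is normal in $E$, it contains every root subgroup. Hence $E\le E^t$, and equality holds because $t^2=1$.
\end{proof}

\begin{thm}\label{main}
Let $L$ be a Moufang loop with a subloop $L_0\cong M(F)$, where $F$ is admissible. Then there are a field $K\supseteq F$ and normal subloops $C\le N$ of $L$ such that
$$
L_0\le N,\qquad L_0\cap C=1,\qquad N/C\cong M(K).
$$
If $L$ is finitely generated then $K$ is finite.
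\end{thm}
\begin{proof}
Write $L=\M(G)$ with $G=[G,S]$, and let $\pi\colon\St(R)\to E$ be the epimorphism of Theorem \ref{closure}. Lemma \ref{known}$(iii)$, applied to $\ker\pi$, gives the ideal $I=0$. So every maximal ideal $\mm$ of $R$ yields an $S$-equivariant epimorphism $E\to D_4(R/\mm)$. Denote its kernel by $E_\mm$.

By the same lemma, every proper normal subgroup of $E$ lies in some $E_\mm$. Thus the $E_\mm$ are exactly the maximal normal subgroups of $E$, and $\Gamma$ permutes them. The element $\sigma$ fixes each of them, and its conjugates generate $\Gamma$. Hence every $E_\mm$ is normal in $\Gamma$.

Fix $\mm$ and put $K=R/\mm$, $N=\M(E)$, $C=\M(E_\mm)$. These subloops are normal in $L$, and $N/C\cong\M(D_4(K))\cong M(K)$. Since $x_\alpha(1)\notin E_\mm$, we have $L_0\not\le C$. As $L_0$ is simple, $L_0\cap C=1$.

Suppose that $L$ is finitely generated. Then so is $\Gamma$, by Lemma \ref{sub}$(ii)$. The group $\Gamma$ acts on $E/E_\mm\cong D_4(K)$, and $\sigma$ induces a graph automorphism. By Lemma \ref{known}$(ii)$, the image of $\Gamma$ lies in the linear group $A(K)$. A finitely generated linear group is residually finite \cite{mal}. This image contains the simple group $D_4(K)$ as the group of inner automorphisms, so $K$ is finite.
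\end{proof}

The subloop $C$ cannot be omitted. It is nontrivial, for example, in the semidirect products of $M(q)$ with $\FF_q^{\,7}$ constructed in \cite{gz} for odd $q$.

\section{Simple loops and the embedding problems}

A field has an admissible subfield if and only if it has characteristic $0$ or contains a finite subfield of order other than $2,3,4,5,9$. This covers all fields of characteristic at least $7$.

\begin{thm}\label{simple}
Let $F'$ be a field with an admissible subfield. A simple Moufang loop that contains $M(F')$ is isomorphic to $M(K)$ for a field $K$ of the same characteristic. If the loop is finitely generated then it is finite.
\end{thm}
\begin{proof}
Apply Theorem \ref{main} to $M(F)\le M(F')$, where $F$ is an admissible subfield. Simplicity gives $N=L$ and $C=1$.
\end{proof}

\begin{thm}\label{emb}
The following hold.
\begin{enumerate}
\item[$(i)$] If $F'$ is an infinite field with an admissible subfield, then $M(F')$ embeds in no finitely generated Moufang loop. In particular, this applies to the countable loop $M(\QQ)$ and to the countable locally finite loop $M(\overline{\FF}_7)$.
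\item[$(ii)$] The finite Moufang loop $M(7)\times(\ZZ/11\ZZ)^2$ embeds in no simple Moufang loop.
\item[$(iii)$] In any Moufang loop, subloops isomorphic to $M(7)$ and $M(11)$ intersect trivially. Hence the variety of Moufang loops does not have the amalgamation property.
\end{enumerate}
\end{thm}
\begin{proof}
We begin with two observations. First, in the notation of Theorem \ref{main}, let $L_1$ be a simple subloop of $L$ with $L_1\cap L_0\ne1$. Then $L_1\cap N\ne1$ and $L_1\cap C\ne L_1$. So $L_1\le N$ and $L_1\cap C=1$, and $L_1$ embeds in $M(K)$.

Second, if $K$ has characteristic $7$ then $M(K)$ has no subgroup $(\ZZ/11\ZZ)^2$. To see this, we may assume that $K$ is algebraically closed. An element of order $11$ is represented by $x=\zeta e+\zeta^{-1}(1-e)$, where $e\ne0,1$ is an idempotent of the Cayley algebra and $\zeta$ is a primitive $11$th root of unity. If $y^{-1}xy=\pm x$, then the sign is positive because $x$ has nonzero trace. By the Peirce decomposition, $y\in Ke+K(1-e)$. So the centralizer of our element embeds in $K^\times/\{\pm1\}$, whose finite subgroups are cyclic.

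$(i)$ Suppose that $M(F')\le L$ with $L$ finitely generated. Take $L_0=M(F)$ for an admissible subfield $F$. By the first observation, the infinite loop $M(F')$ embeds in $M(K)$. But $K$ is finite by Theorem \ref{main}, a contradiction.

$(ii)$ This follows from Theorem \ref{simple} and the second observation.

$(iii)$ Otherwise, $M(11)$ would embed in some $M(K)$ of characteristic $7$. However, the Zorn matrices over $\FF_{11}$ with diagonal entries $1$ and off-diagonal vectors $(a,0,0)$, $(0,b,0)$ form a subgroup $(\ZZ/11\ZZ)^2$. In particular, $M(7)$ and $M(11)$ cannot be amalgamated over a subgroup of order $2$.
\end{proof}

Some restriction on the field is necessary. The loop $M(2)$ lies in $M(p)$ for every odd prime $p$ (see \cite{gz}), and it also lies in the simple loop of real unit octonions modulo $\pm1$. Our argument does not treat the other fields without an admissible subfield, such as $\FF_3,\FF_4,\FF_5,\FF_9$. Nor does it classify the simple Moufang loops that have no Paige subloop. We expect $M(2)$ to be the only real exception.

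\begin{conj}
A simple Moufang loop that contains a Paige loop other than $M(2)$ is a Paige loop.
\end{conj}

\end{document}
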